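\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of uniform hyperbolicity]{A Direct Proof that Curve Graphs are Uniformly Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curve graph, uniform hyperbolicity, four-point condition}

\begin{abstract}
We give a short proof that the curve graph $\mathcal{C}_1(S_{g,p})$ is hyperbolic with a constant independent of $g$ and $p$. An induction shows that the curves obtained from an arc of $\alpha$ and an arc of $\beta$ lie between $\alpha$ and $\beta$ up to a universal additive error. Gromov's four-point inequality follows by adding two such estimates. The argument treats closed and punctured surfaces together, and it uses no auxiliary graph, no hyperbolicity criterion and no quasi-isometries.
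\end{abstract}

\maketitle

\section{Introduction}

Write $S=S_{g,p}$ for the connected orientable surface with genus $g$ and $p$ punctures. A simple closed curve on $S$ is \emph{essential} if it does not bound a disk with at most one puncture. The \emph{curve graph} $\mathcal{C}_1(S)$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of distinct classes with disjoint representatives. We write $d$ for its path metric and $i$ for geometric intersection number. A geodesic space is \emph{$k$-hyperbolic} if each side of each geodesic triangle stays within distance $k$ of the union of the other two.

Masur and Minsky \cite{MM} discovered that curve graphs are hyperbolic. That one constant serves for all surfaces was proved independently by Aougab \cite{Aou}, Bowditch \cite{Bow}, Clay, Rafi and Schleimer \cite{CRS}, and Hensel, Przytycki and Webb \cite{HPW}. Our purpose is to give a simpler proof of their theorem.

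\begin{theorem}\label{main}
There is a constant $k$ such that $\mathcal{C}_1(S_{g,p})$ is $k$-hyperbolic for all $g,p$ with $3g+p\geq 5$.
\end{theorem}

For the remaining surfaces the curve graph is either empty or, after the customary change of definition, the Farey graph, whose hyperbolicity is classical (see \cite[\S 2.2]{MM}). We assume $3g+p\geq5$ from now on. In particular $\chi(S)\leq -2$.

Fix a complete hyperbolic metric of finite area on $S$. By a \emph{curve} we mean a vertex of $\mathcal{C}_1(S)$, identified with its simple closed geodesic. An \emph{arc} of a curve is a closed embedded segment of this geodesic. If $G$ is a finite union of curves and arcs, let $B(G)$ be the set of curves isotopic to an essential boundary component of a regular neighborhood of $G$. For curves $\alpha,\beta$, put
\[
\eta(\alpha,\beta)=\{\alpha,\beta\}\cup\bigcup_{I,J}B(I\cup J),
\]
where $I$ ranges over the arcs of $\alpha$ and $J$ over the arcs of $\beta$. Our main tool says that these curves nearly give equality in the triangle inequality.

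\begin{theorem}\label{between}
There is a constant $R$, independent of $S$, such that for all curves $\alpha,\beta$ and all $\gamma\in\eta(\alpha,\beta)$,
\[
d(\alpha,\gamma)+d(\gamma,\beta)\leq d(\alpha,\beta)+R .
\]
\end{theorem}

\medskip
\noindent\textbf{From Theorem \ref{between} to hyperbolicity, and earlier proofs.}
Given four curves $\alpha,\beta,\mu,\nu$, we find one curve that is close to both $\eta(\alpha,\mu)$ and $\eta(\beta,\nu)$, or to both $\eta(\alpha,\nu)$ and $\eta(\beta,\mu)$. Applying Theorem \ref{between} twice and adding gives the four-point inequality.

The shortest earlier proofs that we know are those of \cite{HPW} and of Przytycki and Sisto \cite{PS}. The first works with unicorn paths of arcs and shows that they are essentially invariant under taking subpaths. It bounds their distance to geodesics by a logarithmic estimate and a bootstrap, passes to curves through the arc and curve graph, and reaches closed surfaces by adding and then forgetting a puncture. The second treats closed surfaces only, using \emph{bicorns}, which are curves made of an arc of $\alpha$ and an arc of $\beta$. It applies the ``guessing geodesics'' criterion of Masur--Schleimer and Bowditch (\cite{MS}, \cite[Proposition 3.1]{Bow}; see also \cite{Ham}) to an augmented curve graph, and then invokes the quasi-isometry invariance of hyperbolicity. The criterion itself is proved by the logarithmic bootstrap.

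Our topological input is modeled on \cite{PS}. Propositions \ref{slim} and \ref{chain} adapt Lemmas 2.6 and 2.4 of that paper, and they are coarse versions of the hypotheses of the criterion. The way we locate the center of a triangle in Section \ref{sec:hyp} is in the spirit of \cite[Lemma 3.4]{HPW}. Two things are, as far as we know, new.
\begin{enumerate}
\item Theorem \ref{between} is proved \emph{before} hyperbolicity, by a short induction. This replaces the criterion and its bootstrap. The induction tolerates surgeries that move a curve any bounded distance, so we can work in $\mathcal{C}_1(S)$ itself.
\item We use pairs of arcs that cross three times. A bicorn may encircle a puncture, but three crossings always produce an essential curve. One argument therefore covers every surface.
\end{enumerate}
Beyond basic facts about surfaces, we quote only the elementary bound on distance by intersection number which shows that $\mathcal{C}_1(S)$ is connected. The price is a poor constant: we obtain $k=14280$, whereas geodesic triangles are known to be $17$-centered \cite{HPW}, and $15$-centered for closed surfaces \cite{KK}.

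\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:top} contains all of the topology. Theorem \ref{between} is proved in Section \ref{sec:between}, and Theorem \ref{main} in Section \ref{sec:hyp}.

\section{Boundary Curves of a Pair of Arcs}\label{sec:top}

By \cite[Lemma 2.1]{MM}, any two curves satisfy $d(\alpha,\beta)\leq 2i(\alpha,\beta)+1$. Thus, with $L=41$,
\begin{equation}\label{L}
i(\alpha,\beta)\leq 20\quad\Longrightarrow\quad d(\alpha,\beta)\leq L .
\end{equation}
We call two curves \emph{near} if their distance is at most $L$. A curve is near a set of curves if it is near some member of the set.

\begin{lemma}\label{move}
Let $G,G'$ be finite unions of curves and arcs. Suppose that $G'\subset G\cup K$, where $K$ is a curve or an arc meeting $G$ in at most five points. Then each $\gamma\in B(G)$ is near each $\gamma'\in B(G')$.
\end{lemma}

\begin{proof}
A thin regular neighborhood of $G$ meets $K$ in at most five short segments. So $\gamma$ has a representative $c$ that misses $G$ and meets $K$ at most $10$ times. Then $c$ meets $G'$ at most $10$ times. For the same reason, $c$ meets the boundary of a thin regular neighborhood of $G'$ at most $20$ times. Now apply \eqref{L}.
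\end{proof}

\begin{lemma}\label{three}
If $I$ and $J$ are arcs of distinct curves and $|I\cap J|=3$, then $B(I\cup J)\neq\emptyset$.
\end{lemma}

\begin{proof}
A regular neighborhood $N$ of $I\cup J$ is connected and has $\chi(N)=-1$. Suppose that every component of $\partial N$ bounds a disk with at most one puncture. If none of these disks contained $N$, then they would make up the complement of $N$, giving $\chi(S)\geq-1$. So one of them, $D$, contains $I\cup J$.

If $D$ has no puncture, it lifts to $\mathbb{H}^2$, where distinct geodesics meet at most once. This is a contradiction. Otherwise $D$ lifts to the cover $\mathbb{H}^2/\langle z\mapsto z+1\rangle$ associated to its puncture. The lifts of $I$ and $J$ lie in the images of geodesics $X,Y\subset\mathbb{H}^2$ covering simple closed geodesics of $S$. These are semicircles, and they have Euclidean diameter at most $1$ because they do not cross their own translates. Hence $X$ meets $Y+n$ for at most two integers $n$, and at most once for each. This gives $|I\cap J|\leq2$, again a contradiction.
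\end{proof}

Note that $\eta(\alpha,\beta)=\eta(\beta,\alpha)$. If $d(\alpha,\beta)\leq1$, then the geodesics $\alpha,\beta$ are equal or disjoint, so $\eta(\alpha,\beta)=\{\alpha,\beta\}$. We need two further properties.

\begin{proposition}\label{slim}
For any curves $\alpha,\beta,\omega$, each $\gamma\in\eta(\alpha,\beta)$ is near $\eta(\alpha,\omega)$ or near $\eta(\omega,\beta)$.
\end{proposition}

\begin{proof}
This is clear if $\gamma$ or $\omega$ is one of $\alpha,\beta$, so suppose not. Then $\gamma\in B(I\cup J)$ for some arcs $I\subset\alpha$ and $J\subset\beta$. If $\omega$ meets each of $I,J$ at most twice, Lemma \ref{move} with $G'=K=\omega$ shows that $\gamma$ is near $\omega$.

Otherwise, travel along $\omega$ from a point outside $I\cup J$, and stop as soon as one of the two arcs, say $I$, has been met three times. The arc $K$ traversed meets $I\cup J$ in at most five points. By Lemma \ref{three} there is a curve in $B(I\cup K)\subset\eta(\alpha,\omega)$, and by Lemma \ref{move} it is near $\gamma$.
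\end{proof}

\begin{proposition}\label{chain}
For any curves $\alpha,\beta$, there is a finite sequence in $\eta(\alpha,\beta)$, starting at $\alpha$ and ending at $\beta$, in which consecutive terms are near.
\end{proposition}

\begin{proof}
Let $n=i(\alpha,\beta)$. If $n\leq2$, the sequence $\alpha,\beta$ will do. Otherwise orient both curves, and give each a starting point not on the other. For $3\leq t\leq n$, let $I_t$ be the shortest initial arc of $\alpha$ meeting $\beta$ in $t$ points, and let $J_t$ be the shortest initial arc of $\beta$ meeting $I_t$ in three points. Then $J_{t+1}\subset J_t$. Put $G_t=I_t\cup J_t$, and choose $\gamma_t\in B(G_t)$ by Lemma \ref{three}. We have
\[
\beta\subset G_3\cup\overline{\beta\setminus J_3},\qquad
G_{t+1}\subset G_t\cup\overline{I_{t+1}\setminus I_t},\qquad
\alpha\subset G_n\cup\overline{\alpha\setminus I_n}.
\]
In each of these unions, the added arc meets the first set only in endpoints of that arc. By Lemma \ref{move}, the sequence $\alpha,\gamma_n,\dots,\gamma_3,\beta$ is as required.
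\end{proof}

\section{Proof of Theorem \ref{between}}\label{sec:between}

We first bound each of the two summands separately. The idea is that moving $\beta$ any number of steps toward $\alpha$ costs only $L$ in Proposition \ref{slim}. If we move it $L$ steps at a time, the gain pays for the cost.

\begin{lemma}\label{ball}
If $\gamma\in\eta(\alpha,\beta)$, then $d(\alpha,\gamma)\leq d(\alpha,\beta)+L^2$.
\end{lemma}

\begin{proof}
The case $\alpha=\beta$ is trivial. For $n\geq1$, let $\rho(n)$ be the supremum of $d(\alpha,\gamma)$ over all $\alpha,\beta$ with $d(\alpha,\beta)\leq n$ and all $\gamma\in\eta(\alpha,\beta)$. Then $\rho(1)=1$. If $d(\alpha,\beta)\leq m+l$, where $m,l\geq1$, there is a curve $\omega$ with $d(\alpha,\omega)\leq m$ and $d(\omega,\beta)\leq l$. Proposition \ref{slim} therefore gives
\[
\rho(m+l)\leq L+\max\{\rho(m),\ m+\rho(l)\}.
\]
Taking $l=1$, induction gives $\rho(n)\leq nL$. In particular $\rho(n)\leq L^2$ for $n\leq L$. Taking $l=L$, we then get
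\[
\rho(m+L)\leq L+\max\{\rho(m),\ m+L^2\},
\]
and induction gives $\rho(n)\leq n+L^2$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{between}]
Let $\alpha=\omega_0,\dots,\omega_n=\beta$ be a geodesic in $\mathcal{C}_1(S)$. Let $j$ be the least index such that $\gamma$ is near $\eta(\alpha,\omega_j)$; it exists because $\gamma\in\eta(\alpha,\omega_n)$. By Lemma \ref{ball},
\[
d(\alpha,\gamma)\leq j+L^2+L .
\]
If $j>0$, then $\gamma$ is near $\eta(\omega_{j-1},\beta)$ by Proposition \ref{slim} and the choice of $j$. So Lemma \ref{ball} also gives
\[
d(\gamma,\beta)\leq (n-j+1)+L^2+L .
\]
If $j=0$, this inequality follows from Lemma \ref{ball} applied to $\eta(\beta,\alpha)$. Adding the two bounds proves the theorem with $R=2L^2+2L+1$.
\end{proof}

\section{Uniformity of the Hyperbolicity Constant}\label{sec:hyp}

\begin{proposition}\label{four}
Any four curves $\alpha,\beta,\mu,\nu$ satisfy
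\[
d(\alpha,\beta)+d(\mu,\nu)\leq\max\{d(\alpha,\mu)+d(\beta,\nu),\ d(\alpha,\nu)+d(\beta,\mu)\}+2R+6L .
\]
\end{proposition}

\begin{proof}
In the sequence of Proposition \ref{chain}, let $\gamma$ be the first term that is near $\eta(\beta,\mu)$; the last term, $\beta$, has this property. Either $\gamma=\alpha$, or the preceding term is near $\eta(\alpha,\mu)$ by Proposition \ref{slim}. In both cases $\gamma$ is within $2L$ of $\eta(\alpha,\mu)$. By Proposition \ref{slim} again, $\gamma$ is near $\eta(\beta,\nu)$ or near $\eta(\alpha,\nu)$. If it is near $\eta(\beta,\nu)$, Theorem \ref{between} gives
\begin{align*}
d(\alpha,\beta)+d(\mu,\nu)
&\leq \bigl(d(\alpha,\gamma)+d(\gamma,\mu)\bigr)+\bigl(d(\beta,\gamma)+d(\gamma,\nu)\bigr)\\
&\leq \bigl(d(\alpha,\mu)+R+4L\bigr)+\bigl(d(\beta,\nu)+R+2L\bigr).
\end{align*}
If it is near $\eta(\alpha,\nu)$, pair $\alpha$ with $\nu$ and $\beta$ with $\mu$ instead.
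\end{proof}

Proposition \ref{four} is Gromov's four-point form of hyperbolicity. For completeness we include the standard passage to thin triangles (compare \cite[Chapter III.H.1]{BH}).

\begin{proof}[Proof of Theorem \ref{main}]
Every point of $\mathcal{C}_1(S)$ is within $1/2$ of a vertex. So the four-point inequality holds for arbitrary points, with additive constant $E=2R+6L+4$.

Let $u$ lie on the side $[x,y]$ of a geodesic triangle with corners $x,y,z$. After exchanging $x$ and $y$ if necessary, the four-point inequality reads $d(x,y)+d(u,z)\leq d(y,u)+d(x,z)+E$, that is,
\[
d(x,u)+d(u,z)\leq d(x,z)+E .
\]
By the triangle inequality there is $v\in[x,z]$ with $d(x,v)\leq d(x,u)$ and $d(v,z)\leq d(u,z)$. The four-point inequality for $x,z,u,v$ then gives
\[
d(x,z)+d(u,v)\leq d(x,u)+d(u,z)+E\leq d(x,z)+2E .
\]
Hence $d(u,v)\leq 2E$. We may take $k=2E=14280$, which does not depend on $S$.
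\end{proof}

\begin{remark}
The proof works with any integer $L\geq2$ satisfying \eqref{L}. Two curves that fill $S$ meet at least $|\chi(S)|$ times \cite[Lemma 2.1]{Aou}. So when $|\chi(S)|>20$ we may take $L=2$, which gives $k=84$.
\end{remark}

\end{document}
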